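\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the sharp Hardy--Littlewood--Sobolev
inequality on quaternionic Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Christ, Liu and
Zhang that determines the sharp constant and all extremizers of the
Hardy--Littlewood--Sobolev inequality on the quaternionic Heisenberg group
and sphere for $4\le\lambda<Q$. The proof needs no existence theorem for
critical or subcritical maximizers, no Euler--Lagrange equation, and no
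Funk--Hecke computation. One estimate gives both the constant and the cases
of equality.
\end{abstract}

\section{Introduction}

Let $n\ge1$ and $Q=4n+6$. For quaternionic vectors write
$\ip\zeta\eta=\sum_i\zeta_i\overline{\eta_i}$; scalars act on the left.
The quaternionic Heisenberg group is $G=\HH^n\times\im\HH$, with Lebesgue
measure and
\[
(q,w)(q',w')=(q+q',\,w+w'+2\im\ip q{q'}),\qquad
|(q,w)|=(|q|^4+|w|^2)^{1/4}.
\]
Let $S$ be the unit sphere of $\HH^{n+1}$, with surface area
$|S|=2\pi^{2n+2}/(2n+1)!$, and let
$d_S(\zeta,\eta)=2^{-1/2}|1-\ip\zeta\eta|^{1/2}$.

\begin{theorem}[Christ--Liu--Zhang \cite{CLZ}]
Let $4\le\lambda<Q$, and put
\[
p=\frac{2Q}{2Q-\lambda},\qquad a=\frac\lambda4,\qquad
b=\frac{2Q-\lambda}4,\qquad
Z_\lambda=\frac{(2n+1)!\,\Gamma(b-a)}{\Gamma(b)\,\Gamma(b-1)}.
\]
\begin{enumerate}
\item[\rm(i)] For complex $f,g\in L^p(S)$, with surface measure,
\[
\Big|\iint_{S\times S}
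\frac{\overline{f(\zeta)}g(\eta)}{d_S(\zeta,\eta)^\lambda}\,d\zeta\,d\eta\Big|
\le 2^{\lambda/2}|S|^{\lambda/Q}Z_\lambda\,\|f\|_p\|g\|_p .
\]
For nonzero $f,g$, equality holds if and only if both are multiples of the
same function $h_\xi(\zeta)=|1-\ip\xi\zeta|^{-2b}$, where
$\xi\in\HH^{n+1}$ and $|\xi|<1$.
\item[\rm(ii)] For complex $f,g\in L^p(G)$,
\[
\Big|\iint_{G\times G}
\frac{\overline{f(u)}g(u')}{|u^{-1}u'|^\lambda}\,du\,du'\Big|
\le (2^{-2n}|S|)^{\lambda/Q}Z_\lambda\,\|f\|_p\|g\|_p .
\]
For nonzero $f,g$, equality holds if and only if both are multiples of the
same function $\big||q|^2+w-2\ip{q_0}q+r_0\big|^{-2b}$, where
$q_0\in\HH^n$, $r_0\in\HH$ and $\re r_0>|q_0|^2$.
\end{enumerate}
\end{theorem}

\paragraph{Previous proofs.}
The inequality without the sharp constant goes back to Folland and Stein
\cite{FS}. The sharp inequality is due to Lieb \cite{L} on $\R^n$, and to
Frank and Lieb \cite{FL} on the complex Heisenberg group. The proof in
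\cite{CLZ} follows \cite{FL}, and to my knowledge it is the only earlier
proof of the whole theorem. It has two hard parts.
\begin{enumerate}
\item[(A)] A maximizer exists. This uses a multiplier theorem, heat kernel
bounds, a Besov-space refinement of the inequality and a compactness argument.
\item[(B)] A quadratic form inequality reverses the second variation
inequality at a suitably centred maximizer. This uses a quaternionic
Funk--Hecke formula, Jacobi and Gegenbauer polynomials, hypergeometric sums
for two families of kernels, and a case analysis in $\lambda$. The endpoint
$\lambda=4$ then needs a further argument.
\end{enumerate}

Both parts have been simplified in related settings. On the complex sphere,
Hang and Wang \cite{HW} replace (A) by subcritical maximizers, a
Kazdan--Warner type identity and a passage to the limit; they take (B) from
\cite{FL}. Case \cite{C} on the round sphere and Yan \cite{Y} on the complex
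sphere replace (B) by commutator identities, which they apply to an optimizer.
Yan obtains the optimizer from an improved Sobolev inequality. The
quaternionic case $\lambda=Q-2$ is due to Ivanov, Minchev and Vassilev
\cite{IMV}. For that exponent, \cite{RY} gives another existence proof by
concentration--compactness, and \cite{QY,ZY} treat all H-type groups.

\paragraph{What is new.}
The theorem is known; the contribution is the proof, which differs from the
above in two ways.
\begin{itemize}
\item \emph{Part (A) is removed.} We use the Frank--Lieb perturbations
$(1\pm tx_i)f$. Their $L^p$ norms have a Taylor expansion that is uniform
in $f$, so they can be applied to near-maximizers. The resulting estimate
\eqref{main} gives the sharp constant, although no sequence of functions is
ever shown to converge. It also gives the extremizers, including at
$\lambda=4$.
\item \emph{Part (B) becomes a weighted average of two numbers.} We never
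compute the spectrum of the second variation form. Multiplication by a
coordinate sends a spherical harmonic to four neighbouring eigenspaces, and
we bound the four eigenvalues from below by two of them. There are no cases
in $\lambda$.
\end{itemize}
Two known ideas are kept. One is Hersch's centring \cite{H}, combined with
coordinate test functions as in Chang--Yang \cite{CY} and \cite{FL}. The
other is the method of Branson, \'Olafsson and \O rsted \cite{BOO}, by which
we rederive the classical eigenvalues of the kernel \cite{JW} in a few lines.

No result of the papers cited above is assumed. Beyond basic real analysis,
we use only Brouwer's theorem, ordinary spherical harmonics, and the
Clebsch--Gordan rule for $SU(2)$.

\section{The main argument}\label{s:main}

The parameters satisfy
\[
1\le a<b,\qquad a+b=\frac Q2=2n+3,\qquad b>2,\qquad
p-1=\frac ab,\qquad \frac Qp=2b .
\]
In Sections \ref{s:main}--\ref{s:spec}, integrals and norms on $S$ refer to
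the uniform probability measure $\sigma$. Let $x_1,\dots,x_N$, with $N=4n+4$,
be the real coordinates on $S$, so that $\sum x_i^2=1$.

For fixed $\zeta\in S$, the four components of $z=\ip\zeta\eta$ are
orthonormal linear functions of $\eta$, and vice versa. Hence, when $\eta$
has law $\sigma$,
\begin{equation}\label{law}
z\text{ has density proportional to }(1-|z|^2)^{2n-1}
\text{ on the unit ball of }\HH=\R^4 .
\end{equation}
Since $2a<2n+3$, the integral $Z=\int|1-\ip\zeta\eta|^{-2a}d\sigma(\eta)$ is
finite. It does not depend on $\zeta$. Define
\[
K(\zeta,\eta)=Z^{-1}|1-\ip\zeta\eta|^{-2a},\qquad
E(f,g)=\iint\overline{f(\zeta)}K(\zeta,\eta)g(\eta),\qquad E(f)=E(f,f).
\]
We also write $K$ for the integral operator, and $f_0=\int f$ for the mean of
$f$. We call $f$ \emph{balanced} if $\int x_i|f|^p=0$ for every $i$.

The following lemmas are proved in Sections \ref{s:bound}--\ref{s:spec}. The
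first two are standard.

\begin{lemma}\label{bound}
The form $E$ is bounded on $L^p\times L^p$.
\end{lemma}

\begin{lemma}\label{sym}
There are linear isometries $U_v$ of $L^p$, indexed by $v\in\HH^{n+1}$, that
preserve $E$ and satisfy $U_v^{-1}=U_{-v}$. Up to positive factors, the
functions $U_v1$ are exactly the functions $h_\xi$ with $|\xi|<1$. For every
$f\in L^p$, some $U_vf$ is balanced.
\end{lemma}

\begin{lemma}\label{spec}
The form $E$ is positive semidefinite, and there is $c>0$ such that
\begin{equation}\label{gap}
\sum_{i=1}^NE(x_if)\ge(p-1)E(f)+c\,E(f-f_0)\qquad\text{for all }f\in L^p .
\end{equation}
\end{lemma}

\paragraph{The basic estimate.}
Let $C=\sup\{E(f):\|f\|_p=1\}$. By Lemma \ref{bound} and $E(1)=1$, we have
$1\le C<\infty$. Let $f$ be \emph{any} balanced function with $\|f\|_p=1$,
and let $0<t\le\frac12$. Integrate
\[
(1\pm tx_i)^p=1\pm ptx_i+\tfrac12p(p-1)t^2x_i^2+O(t^3)
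\]
against the probability measure $|f|^p\sigma$, and raise the result to the
power $2/p$. The linear term vanishes, so
\[
\|(1\pm tx_i)f\|_p^2=1+(p-1)t^2\int x_i^2|f|^p+O(t^3),
\]
where the implied constant depends only on $p$. Now average the inequality
$E((1\pm tx_i)f)\le C\|(1\pm tx_i)f\|_p^2$ over the two signs and sum over
$i$. This gives
\[
NE(f)+t^2\sum_iE(x_if)\le C\big(N+(p-1)t^2\big)+At^3,
\]
with $A$ independent of $f$ and $t$. Insert \eqref{gap} and use
$(p-1)t^2\le1$:
\begin{equation}\label{main}
\boxed{\;c\,E(f-f_0)\le\frac{N+1}{t^2}\,\big(C-E(f)\big)+At .\;}
\end{equation}
Also, since $K1=1$ and $|f_0|\le\|f\|_p=1$,
\begin{equation}\label{split}
E(f)=|f_0|^2+E(f-f_0)\le1+E(f-f_0).
\end{equation}

\paragraph{The inequality.}
By Lemma \ref{sym}, there are balanced $f$ with $\|f\|_p=1$ and $E(f)$
arbitrarily close to $C$. For each fixed $t$, \eqref{main} and \eqref{split}
therefore give $C\le1+At/c$. Letting $t\to0$, we get $C=1$. As $E$ is
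positive semidefinite,
\begin{equation}\label{hls}
|E(f,g)|\le E(f)^{1/2}E(g)^{1/2}\le\|f\|_p\|g\|_p
\qquad\text{for all }f,g\in L^p.
\end{equation}

\paragraph{The cases of equality.}
Suppose that $|E(f,g)|=\|f\|_p=\|g\|_p=1$. Apply the same $U_v$ to both
functions so that $f$ becomes balanced. By \eqref{hls}, $E(f)=1=C$. Letting
$t\to0$ in \eqref{main} gives $E(f-f_0)=0$, and then \eqref{split} gives
$|f_0|=1=\|f\|_p$. This is equality in H\"older's inequality with $p>1$, so
$f$ is constant. It follows that $|g_0|=|E(f,g)|=1=\|g\|_p$, so $g$ is
constant too. The original functions were thus multiples of $U_{-v}1$, that
is, of a single $h_\xi$. Conversely, all such pairs give equality by
Lemma \ref{sym}.

\medskip
Returning to surface measure and the kernel $d_S^{-\lambda}$ multiplies the
constant by $2^{\lambda/2}|S|^{2-2/p}Z$, and $2-2/p=\lambda/Q$. This proves
part (i) with $Z$ in place of $Z_\lambda$. In Section \ref{s:calc} we check
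that $Z=Z_\lambda$ and deduce (ii) by a change of variables.

\section{Proof of Lemma \ref{bound}}\label{s:bound}

Here implied constants depend only on $n$ and $\lambda$. By \eqref{law},
$\sigma\{\eta:|1-\ip\zeta\eta|<\varepsilon\}\lesssim\varepsilon^{2n+3}
=\varepsilon^{a+b}$. So for every measurable $B\subset S$,
\[
\int_BK(\zeta,\eta)\,d\sigma(\eta)
\lesssim\int_0^\infty\min\big\{\sigma(B),\,s^{-\frac{a+b}{2a}}\big\}\,ds
\lesssim\sigma(B)^{\frac{b-a}{a+b}}=\sigma(B)^{\frac2p-1}.
\]
Let $f\ge0$ and $\|f\|_p=1$, so that $\sigma\{f>s\}\le s^{-p}$. By the
symmetry of $K$,
\begin{align*}
E(f)&\le2\iint f(\zeta)K(\zeta,\eta)\min\{f(\zeta),f(\eta)\}\\
&=2\int f(\zeta)\int_0^{f(\zeta)}\!\!\int_{\{f>s\}}
K(\zeta,\eta)\,d\sigma(\eta)\,ds\,d\sigma(\zeta)
\lesssim\int f\int_0^fs^{p-2}\,ds\,d\sigma=\frac1{p-1}.
\end{align*}
For general $f,g$ of norm one, use $|E(f,g)|\le E(|f|+|g|)$. \qed

\section{Proof of Lemma \ref{sym}}\label{s:sym}

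Let $\iota_1,\iota_2,\iota_3$ be the imaginary units of $\HH$. The vector
fields $T_r(\zeta)=\iota_r\zeta$ generate rotations of $S$, so they are
divergence free. With $\nabla$ and $\Delta$ the round gradient and Laplacian,
put
\[
L=-(T_1^2+T_2^2+T_3^2),\qquad D=-\Delta+L .
\]
Fix $e\in S$, and write $z=\ip\zeta e$ and $x(\zeta)=\re z$. As $x$ is
linear, $Lx=3x$ and $Dx=(4n+3)x+3x=Qx$. Consider the tangent vector field
\[
X(\zeta)=e-z\zeta=\nabla x+\sum_r(T_rx)T_r .
\]
The two expressions agree because $\nabla x=e-x\zeta$ and
$\sum_r(T_rx)\iota_r=-\im z$. The second one and the product rule give
\begin{equation}\label{comm}
\operatorname{div}X=-Dx=-Qx,\qquad [D,x]=Qx-2X .
\end{equation}

\paragraph{The symmetries.}
For $v\in\HH^{n+1}$, let $\gamma_v$ be the time-one map of the field
$v-\ip\zeta v\zeta$. It depends continuously on $v$, and
$\gamma_v^{-1}=\gamma_{-v}$. The flow of $X$ is $t\mapsto\gamma_{te}$, and
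\[
\gamma_{te}(\zeta)=\alpha^{-1}(\zeta-ze+\dot\alpha e),\qquad
\ip{\gamma_{te}(\zeta)}e=\alpha^{-1}\dot\alpha,\qquad
\text{where }\alpha=\cosh t+z\sinh t .
\]
To check this, differentiate in $t$ and use $\ddot\alpha=\alpha$. Put
$\omega(\zeta)=|\alpha|^{-1}$, so that
$\partial_t\log\omega=-x\circ\gamma_{te}$. By \eqref{comm} and Liouville's
formula, the Jacobian of $\gamma_{te}$ is $\omega^Q$.

When two distinct points $\zeta,\eta$ both move with the flow, the quaternion
$\rho=1-\ip\zeta\eta$ satisfies $\dot\rho=-\ip\zeta e\rho-\rho\ip e\eta$.
Thus $\partial_t\log|\rho|=-x(\zeta)-x(\eta)$, and integration gives
\[
|1-\ip{\gamma_{te}(\zeta)}{\gamma_{te}(\eta)}|
=\omega(\zeta)\,\omega(\eta)\,|1-\ip\zeta\eta| .
\]
For $v=te$, define
\[
U_vf=(\operatorname{Jac}\gamma_v)^{1/p}\,f\circ\gamma_v
=\omega^{2b}\,f\circ\gamma_v .
\]
This is an isometry of $L^p$ with inverse $U_{-v}$. It preserves $E$ by a
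change of variables, since $2a+2b=Q$. Moreover, $U_v1=\omega^{2b}$ is a
positive multiple of $h_\xi$ with $\xi=-(\tanh t)e$, and these $\xi$ fill the
open unit ball.

\paragraph{Balancing.}
We may assume $\|f\|_p=1$. The centre of mass
\[
F(v)=\int\zeta\,|U_{-v}f(\zeta)|^p\,d\sigma(\zeta)
=\int\gamma_v(\zeta)\,|f(\zeta)|^p\,d\sigma(\zeta)
\]
is continuous in $v$. The quantity
$x(\gamma_{te}(\zeta))=\re(\alpha^{-1}\dot\alpha)$ is nondecreasing in $t$,
because $Xx=|\nabla x|^2+\sum_r(T_rx)^2\ge0$. It tends to $1$ as
$t\to\infty$ unless $\zeta=-e$. Hence $\re\ip{F(te)}e$ increases to $1$, and
by Dini's theorem it does so uniformly in $e\in S$. So $F$ points outwards on
a large sphere, and by Brouwer's theorem it has a zero. \qed

\section{Proof of Lemma \ref{spec}}\label{s:spec}

\paragraph{Step 1: the decomposition.}
Let $\mathcal H_\ell$ be the space of complex-valued spherical harmonics of
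degree $\ell$ on $S$. On it, $-\Delta=\ell(\ell+4n+2)$. The unit quaternions
$Sp(1)\cong SU(2)$ act on $S$ by left multiplication and preserve each
$\mathcal H_\ell$. Say that a function has \emph{type} $m$ if it lies in a sum
of irreducible representations of dimension $m+1$. The Casimir operator $L$
equals $m(m+2)$ on such functions.

A linear function $x$ has degree $1$ and type $1$. Multiplication by $x$
therefore changes the degree by $\pm1$ and, by the Clebsch--Gordan rule, the
type by $\pm1$. In particular, the types in $\mathcal H_\ell$ are among
$\ell,\ell-2,\dots$. For $j\ge k\ge0$, let $V_{j,k}$ be the space of harmonics
of degree $j+k$ and type $j-k$. For other indices put $V_{j,k}=0$. These
spaces are mutually orthogonal, they span the polynomials on $S$, and
\begin{equation}\label{nbr}
xV_{j,k}\subset
\underbrace{V_{j+1,k}\oplus V_{j,k-1}}_{\text{type }j-k+1}\ \oplus\
\underbrace{V_{j,k+1}\oplus V_{j-1,k}}_{\text{type }j-k-1}.
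\end{equation}
Adding the eigenvalues of $-\Delta$ and $L$, we find
\begin{equation}\label{D}
D=2j^2+(4n+4)j+2k^2+4nk\qquad\text{on }V_{j,k}.
\end{equation}

We claim that \emph{an operator with integrable kernel
$\varphi(\ip\zeta\eta)$, where $\varphi(z)$ depends only on $\re z$ and $|z|$,
preserves each $V_{j,k}$.} It preserves types because
$\ip{u\zeta}{u\eta}=u\ip\zeta\eta u^{-1}$ for $u\in Sp(1)$. For degrees, first
let $\varphi$ be any smooth function on $\R^4$. By the polar form of the
Euclidean Laplacian, applying $\Delta$ to the kernel in either variable gives
the same function, namely
\[
\big(\Delta_{\R^4}\varphi-R(R+4n+2)\varphi\big)(\ip\zeta\eta),
\qquad R=\text{the Euler vector field on }\R^4 .
\]
So the operator commutes with $\Delta$ and preserves each $\mathcal H_\ell$. A
general $\varphi$ is a limit of smooth functions in $L^1$ of the density
\eqref{law}, and the operators then converge in norm on $L^2$ by Schur's test.
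This proves the claim.

\paragraph{Step 2: the eigenvalues of $K$.}
We show that $K$ acts on $V_{j,k}$ as the scalar
\begin{equation}\label{eig}
\kappa_{j,k}=\prod_{s=0}^{j-1}\frac{a+s}{b+s}\ \prod_{s=-1}^{k-2}\frac{a+s}{b+s},
\end{equation}
where empty products equal $1$. Let $e,x,X$ be as in Section \ref{s:sym}. By
\eqref{comm}, the generator $Y=\partial_tU_{te}|_{t=0}=X-2bx$ satisfies
\[
-2Y=[D,x]+2(b-a)x .
\]
Since $U_{te}$ preserves $E$, we have $E(g,Yf)+E(Yg,f)=0$ for smooth $f,g$.

Take $f\in V_{j,k}$. Take either $g\in V_{j+1,k}$ and $s=j$, or
$g\in V_{j,k+1}$ and $s=k-1$. In both cases, \eqref{D} shows that the
$D$-eigenvalue of $g$ exceeds that of $f$ by $d=4s+2(a+b)$. As $D$ is
symmetric and $K$ preserves the spaces $V_{j,k}$,
\[
E(g,[D,x]f)=d\,E(g,xf),\qquad E([D,x]g,f)=-d\,E(xg,f).
\]
The invariance identity therefore becomes
\begin{equation}\label{rec}
(b+s)\,E(g,xf)=(a+s)\,E(xg,f).
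\end{equation}

Now induct on the degree, starting from $K1=1$. Suppose \eqref{eig} holds in
degree $\ell$. Let $g\in V_{j',k'}$ with $j'+k'=\ell+1$, and put
$g^*=Kg-\kappa_{j',k'}\,g\in V_{j',k'}$. Then $g^*$ is orthogonal to $xf$
whenever $f\in V_{j,k}$ and $j+k=\ell$. This follows from \eqref{rec} if
$(j',k')$ is $(j+1,k)$ or $(j,k+1)$, and from \eqref{nbr} otherwise. Also,
$g^*$ is orthogonal to the polynomials of degree at most $\ell$. Since $e$ is
arbitrary, $g^*$ is orthogonal to all polynomials of degree at most $\ell+1$.
Hence $g^*=0$, which proves \eqref{eig}.

Use \eqref{eig} to define $\kappa_{j,k}$ for all $j,k\ge0$. Because
$1\le a<b$, the ratio $(a+s)/(b+s)$ lies in $[0,1)$ and increases with
$s\ge-1$. So the $\kappa_{j,k}$ are \emph{nonnegative and nonincreasing in
each index}. In particular $E\ge0$ on polynomials, and hence on $L^p$ by
density and Lemma \ref{bound}.

\paragraph{Step 3: the inequality.}
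The form $\sum_iE(x_if)$ has kernel $\re\ip\zeta\eta\,K(\zeta,\eta)$. By
Step 1, the spaces $V_{j,k}$ are thus mutually orthogonal for each of the
three forms in \eqref{gap}. By density, it suffices to prove \eqref{gap} for
$f\in V_{j,k}$ with $\|f\|_2=1$.

Put $m=j-k$, and write $x_if=g_i^++g_i^-$ with $g_i^\pm$ of type $m\pm1$. Let
$\tau=\sum_i\|g_i^-\|_2^2$, so that $\sum_i\|g_i^+\|_2^2=1-\tau$. From
$\sum_ix_i^2=1$, $\sum_ix_iT_rx_i=0$ and $Lx_i=3x_i$, we get
$\sum_ix_iL(x_if)=Lf+3f$. Pairing this with $f$ gives
\[
(1-\tau)(m+1)(m+3)+\tau(m-1)(m+1)=m(m+2)+3,
\]
and so
\[
\tau=\frac m{2m+2}\le\frac j{2j+2}.
\]
By \eqref{nbr} and the monotonicity of the eigenvalues,
$E(g_i^+)\ge\kappa_{j+1,k}\|g_i^+\|_2^2$ and
$E(g_i^-)\ge\kappa_{j,k+1}\|g_i^-\|_2^2$. Therefore
\begin{align*}
\sum_iE(x_if)
&\ge\kappa_{j,k}\Big[(1-\tau)\,\frac{a+j}{b+j}
   +\tau\,\frac{a+k-1}{b+k-1}\Big]\\
&\ge\kappa_{j,k}\Big[\frac{j+2}{2j+2}\cdot\frac{a+j}{b+j}
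   +\frac j{2j+2}\cdot\frac{a-1}{b-1}\Big]\\
&=\kappa_{j,k}\Big[\frac ab
   +\frac{(b-a)(b-2)}{2b(b-1)}\cdot\frac j{b+j}\Big].
\end{align*}
In the second line we decreased the smaller ratio and then increased its
weight. The third line follows from
$\frac{a+s}{b+s}=\frac ab+\frac{(b-a)s}{b(b+s)}$ and
$(j+2)(b-1)-(b+j)=(j+1)(b-2)$.

Recall that $a/b=p-1$ and $E(f)=\kappa_{j,k}$. If $j=0$, then $f=f_0$. If
$j\ge1$, then $f_0=0$ and $j/(b+j)\ge1/(b+1)$. In both cases \eqref{gap} holds
with
\[
c=\frac{(b-a)(b-2)}{2b(b^2-1)}>0 .
\]
This proves Lemma \ref{spec}. \qed

\section{The value of the constant, and the group}\label{s:calc}

Only two routine calculations remain.

\paragraph{The value of $Z$.}
In \eqref{law}, use polar coordinates centred at $1$, with $|1-z|=r$ and
$\re(1-z)=r\cos\phi$. Then $1-|z|^2=r(2\cos\phi-r)$. Up to factors depending
only on $n$,
\begin{align*}
Z&\propto\int_0^{\pi/2}\!\!\int_0^{2\cos\phi}
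r^{b-a-1}(2\cos\phi-r)^{2n-1}\sin^2\phi\,dr\,d\phi\\
&\propto\frac{\Gamma(b-a)}{\Gamma(2b-3)}
\int_0^{\pi/2}(2\cos\phi)^{2b-4}\sin^2\phi\,d\phi\\
&\propto\frac{\Gamma(b-a)}{\Gamma(2b-3)}\cdot
\frac{4^b\,\Gamma(b-\frac32)}{\Gamma(b)}
\ \propto\ \frac{\Gamma(b-a)}{\Gamma(b)\Gamma(b-1)},
\end{align*}
by two beta integrals and the duplication formula. The calculation is also
valid for $a=0$, $b=2n+3$, where $Z=1$. This fixes the factor as $(2n+1)!$.
Hence $Z=Z_\lambda$, and (i) is proved.

\paragraph{The Cayley transform.}
For $q\in\HH^n$ and $y\in\HH\setminus\{0\}$, put $\Psi(q,y)=y^{-1}(2q,\,2-y)$.
This is a diffeomorphism onto $\{\xi\in\HH^{n+1}:\xi_{n+1}\ne-1\}$. Its
derivative is block triangular, with Jacobian $(2/|y|)^{4n}(2/|y|^2)^4$.
Multiplying out gives
\begin{equation}\label{cay}
y\,\big(1-\ip{\Psi(q,y)}{\Psi(q',y')}\big)\,\overline{y'}
=2\big(y+\overline{y'}-2-2\ip q{q'}\big).
\end{equation}
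In particular $1-|\Psi|^2=4s/|y|^2$, where $s=\re y-1-|q|^2$. So $\Psi$ maps
$\{s>0\}$ onto the open unit ball, and
\[
\mathcal C(q,w)=\Psi(q,y),\qquad y=1+|q|^2-w,
\]
maps $G$ diffeomorphically onto $S$ minus a point. The Jacobian $J$ of
$\mathcal C$ is that of $\Psi$ divided by the normal stretch
$\partial_s(1-|\Psi|)|_{s=0}=2/|y|^2$. Thus $J=2^{Q-3}|y|^{-Q}$.

For $u=(q,w)$ and $u'=(q',w')$, the right side of \eqref{cay} is
$2\big(|q-q'|^2+w'-w-2\im\ip q{q'}\big)$, which has modulus $2|u^{-1}u'|^2$.
Hence
\[
d_S(\mathcal Cu,\mathcal Cu')=|y|^{-1/2}\,|y'|^{-1/2}\,|u^{-1}u'| .
\]
The map $f\mapsto\tilde f=J^{1/p}\,f\circ\mathcal C$ is an isometry of
$L^p(S,d\zeta)$ onto $L^p(G)$. Since $1-1/p=\lambda/(2Q)$, a change of
variables gives
\[
\iint_{G\times G}
\frac{\overline{\tilde f(u)}\,\tilde g(u')}{|u^{-1}u'|^\lambda}\,du\,du'
=2^{-(Q-3)\lambda/Q}\iint_{S\times S}
\frac{\overline{f(\zeta)}g(\eta)}{d_S(\zeta,\eta)^\lambda}\,d\zeta\,d\eta .
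\]
As $Q/2-(Q-3)=-2n$, the inequality in (ii) follows from (i).

Finally, the points of the open unit ball are exactly the points
$\xi=\Psi(q_0,1+r_0)$ with $\re r_0>|q_0|^2$. For such $\xi$, \eqref{cay}
shows that $\tilde h_\xi$ is a positive multiple of
$\big||q|^2+w-2\ip{q_0}q+r_0\big|^{-2b}$. This gives the cases of equality in
(ii) and completes the proof of the Theorem. \qed

\begin{remark}
The geometric descriptions of the extremizers in \cite{CLZ} follow at once. On
$S$, Section \ref{s:sym} exhibits them as the multiples of
$(\operatorname{Jac}\gamma_v)^{1/p}$ for the conformal maps $\gamma_v$. On
$G$, put $u_0=(q_0,-\im r_0)$, $\delta=(\re r_0-|q_0|^2)^{-1/2}$ and
$(q_1,w_1)=u_0^{-1}(q,w)$. Then
\[
1+|\delta q_1|^2+\delta^2w_1=\delta^2\big(|q|^2+w-2\ip{q_0}q+r_0\big).
\]
So the extremizers are the multiples of the translates and dilates of
$\big((1+|q|^2)^2+|w|^2\big)^{-b}$.
\end{remark}

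\begin{remark}
The hypothesis $\lambda\ge4$ enters only through the sign of the factor
$(a-1)/(b-1)$ in \eqref{eig}. For $0<\lambda<4$ the form $E$ is indefinite.
That range lies outside the theorem of \cite{CLZ}, and we make no claim about
its sharp constant.
\end{remark}

\end{document}
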